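\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Cl}{C\ell}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Jr}{J_{\mathrm{ref}}}
\newcommand{\hJ}{\widehat J}
\newcommand{\hJr}{\widehat J_{\mathrm{ref}}}
\DeclareMathOperator{\End}{End}

\title{Bulk-boundary correspondence for disordered free fermions\\
without bivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
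\maketitle

\begin{abstract}
Alldridge, Max, and Zirnbauer proved that the connecting map of the
half-space extension takes the bulk class of a disordered free-fermion
ground state to its boundary class, in every symmetry class of the Tenfold
Way. We give an elementary proof of their theorem. The bulk representative,
truncated to the half-space, acts on the even part of a Clifford algebra.
One explicit unitary, built from a Hadamard matrix, splits the resulting
operator into the truncated ground state and copies of the truncated
reference state. The same unitary identifies Van Daele's picture of real
$K$-theory with Kasparov's Fredholm picture. The only $K$-theoretic input is
Van Daele's exact sequence, and the half-space extension is constructed
directly from operator kernels.
\end{abstract}

\section{Introduction}

A topological insulator or superconductor has an energy gap in its interior,
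yet it is forced to carry gapless excitations on its surface. The principle
linking these two facts is known as \emph{bulk-boundary correspondence}.
Since actual samples are disordered, one wants a version of it that does not
rely on conserved momentum. For the quantum Hall effect, Kellendonk, Richter,
and Schulz-Baldes \cite{KRS} found such a version in Bellissard's framework
of covariant observables \cite{BES}. The bulk algebra is a quotient of a
half-space algebra, and the correspondence is the connecting map in
$K$-theory. The two complex symmetry classes are treated fully in \cite{PS}.
Results for the real classes are due to Kubota \cite{Kub} and
Bourne--Kellendonk--Rennie \cite{BKR17}, among others.

Our subject is the theorem of Alldridge--Max--Zirnbauer \cite{AMZ}, which
covers all ten classes in all dimensions, for strong and weak invariants
alike. Following Kitaev \cite{Kit} and Kennedy--Zirnbauer \cite{KZ}, these
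authors describe a ground state by a complex structure $J$ that anti-commutes
with the generators of a Clifford representation $\phi$. It has a bulk class
in Van Daele's picture of $K$-theory, whose use in this field goes back to
Kellendonk \cite{Kel}. Its truncation to a half-space has a boundary class in
Kasparov's Fredholm picture. The theorem states that
\[
  \partial[(J;\phi)]=[(J;\phi)]_\partial .
\]

In \cite{AMZ}, both sides are carried into bivariant $KKR$-theory. They are
compared there by means of Roe's isomorphism \cite{Roe}, an exterior product,
a sequence of Clifford rotations, and an intersection product. Later work has
made this passage more explicit. Bourne--Kellendonk--Rennie \cite{BKR20}
express Van Daele's connecting map by a Kasparov module, using an unbounded
Cayley transform, and Bourne \cite{Bou} extends their computation to
operators with Clifford symmetries. Closest to the present paper is the recent
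index theory of Bourne--Carey--van den Dungen--Rennie \cite{BCDR}. They read
the projection that defines the bulk class as a rank-one projection
implementing Clifford periodicity. They also construct an index with values in
Van Daele's groups and show that it factors through $KKR$-theory. All of these
treatments rest on isomorphisms with the bivariant theory.

We compare the two pictures directly. An odd element $x$ over a Clifford
algebra acts on the even part of that algebra by $\xi\mapsto x\xi j^{-1}$,
where $j$ is a fixed generator. This turns Van Daele's cycles into Fredholm
cycles. The theorem then follows from a single matrix identity
(Lemma \ref{lem:hadamard}), by which the Fredholm cycle of the truncated bulk
representative is unitarily equivalent to
\[
  (\hJ,\phi)\ \oplus\ (\text{a cycle that does not depend on }J).
\]
The same identity shows that the two pictures are isomorphic, so this fact
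need not be imported. Neither Roe's isomorphism nor any Kasparov product
enters the argument, and we rely on no lemma of \cite{AMZ}.

Sections \ref{sec:bulk} and \ref{sec:inv} set up the algebras and the bulk
class. In Section \ref{sec:bdy}, we construct the half-space extension without
the theory of crossed products. The linear splitting used there is familiar
from \cite{PS}, and the norm estimate is the classical shift argument for
Toeplitz operators \cite{BH}. We then define the map between the two pictures.
It is a form of the Atiyah--Bott--Shapiro correspondence between graded and
ungraded Clifford modules \cite{ABS,AS}. Section \ref{sec:bb} contains the
proof of the theorem, whose opening appeal to naturality is the same as in
\cite{AMZ}. We also check there that our identification of the pictures is the
original one, signs included. Section \ref{sec:disc} discusses the scope of
the argument.

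\section{Algebras of disordered observables}\label{sec:bulk}

A \emph{real} C$^*$-algebra or Hilbert space is a complex one equipped with a
conjugation. An element is real if the conjugation fixes it, and a map is real
if it intertwines the conjugations. We write out the real case. The complex
case follows by deleting all reality conditions.

Fix $d\geqslant1$ and put
\[
  \Lambda=\Z^d,\qquad \hat\Lambda=\Z^{d-1}\times\N,\qquad
  \Lambda_\partial=\Z^{d-1}\times\{0\},
\]
where $0\in\N$. Let $\Lambda$ act on a compact Hausdorff space $\Omega$ of
disorder configurations, and let $W$ be a finite-dimensional real Hilbert
space. In the real case $W$ is the on-site Nambu space. In the complex case it
is the on-site single-particle space.

\begin{definition}[Covariance algebras]
A uniformly bounded family $T=(T_\omega)_{\omega\in\Omega}$ of operators on
$\ell^2(\Lambda)\otimes W$ is \emph{controlled} if its kernel
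$T_\omega(x,y)\in\End(W)$ is continuous in $\omega$ and vanishes whenever
$\|x-y\|$ exceeds a constant independent of $\omega$. For
$X=\Lambda,\hat\Lambda,\Lambda_\partial$, the family is \emph{$X$-covariant}
if its kernel is supported in $X\times X$ and
\begin{equation}\label{eq:cov}
  T_{\omega\cdot z}(x,y)=T_\omega(x+z,y+z)
\end{equation}
for all $x,y,z\in X$. In the norm $\sup_\omega\|T_\omega\|$, the controlled
$X$-covariant families generate a real C$^*$-algebra. For the three choices of
$X$, we obtain the \emph{bulk algebra} $\A$, the \emph{half-space algebra}
$\hA$, and the \emph{boundary algebra} $\A_\partial$.
\end{definition}

\begin{remark}
Splitting a kernel into its diagonals shows that these algebras are generated
by the (truncated) translations and the potentials $x\mapsto f(\omega\cdot x)$,
where $f\in C(\Omega)\otimes\End(W)$. They are thus the crossed products with
which \cite{AMZ} works.

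The initial definitions in \cite{AMZ} ask instead that
$\omega\mapsto T_\omega$ be norm continuous, with values in the norm closure of
the finite-range operators. Read literally, this would exclude the potentials
of a Bernoulli shift, which is why we impose continuity on the kernels. No
family is lost in this way. Indeed, multiplication of kernels by
$\prod_i(1-|x_i-y_i|/N)_+$ preserves covariance, and it is contractive, being a
Fej\'er average of unitary conjugations. As $N\to\infty$, it tends to the
identity on each finite-range operator, hence uniformly on the compact set
$\{T_\omega\}$. So our algebras contain all norm continuous covariant families.
\end{remark}

\section{Pseudo-symmetries and bulk invariants}\label{sec:inv}

\subsection{Vacua with pseudo-symmetries}

The Clifford algebra $\Cl_{r,s}$ is generated by anti-commuting odd real
unitaries $k_1,\dots,k_r$ of square $1$ and $j_1,\dots,j_s$ of square $-1$. We
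fix $r,s\geqslant0$ and put $n=r+s$.

A system of \emph{pseudo-symmetries} of index $(r,s)$ in an ungraded unital
real C$^*$-algebra $A$ is a unital real $*$-morphism $\phi:\Cl_{r,s}\to A$. We
identify $\phi$ with the list $(\Gamma_1,\dots,\Gamma_n)$ of the images of
$k_1,\dots,k_r,j_1,\dots,j_s$.

\begin{definition}[Disordered IQPV]
A \emph{disordered invariant quasi-particle vacuum} (IQPV) of index $(r,s)$ is
a pair $(J;\phi)$, where $\phi$ is a system of pseudo-symmetries in
$\End(W)\subseteq\A$ and $J\in\A$ is real, with
\[
  J^*=-J,\qquad J^2=-1,\qquad J\Gamma_i=-\Gamma_iJ\quad(i=1,\dots,n).
\]
\end{definition}

Throughout, we abbreviate $\Cl=\Cl_{r,s+1}$ and $j=j_1\in\Cl$, and we set
\[
  g_a=(-1)^sk_aj\quad(1\leqslant a\leqslant r),\qquad
  g_{r+\alpha}=j\,j_{\alpha+1}\quad(1\leqslant\alpha\leqslant s).
\]
The $g_i$ generate the even part of $\Cl$. They anti-commute with one another
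and with $j$, and $g_i^2$ is the same sign as $\Gamma_i^2$. For any system
$\phi$ in $A$, the elements $\Gamma_i\otimes g_i\in A\otimes\Cl$ are therefore
commuting Hermitian unitaries. Their joint spectral projections
\[
  P_\sigma=\prod_{i=1}^n\tfrac12(1+\sigma_i\Gamma_i\otimes g_i)
  \qquad(\sigma\in\{\pm1\}^n)
\]
are even and real. They commute with $F\otimes j$ whenever $F$ anti-commutes
with all $\Gamma_i$. For $\mathbf 1=(1,\dots,1)$, the projection
$P=P_{\mathbf 1}$ is the one denoted by $P^{r,s}$ in \cite{AMZ}.

\subsection{Van Daele's picture}

Let $C$ be a unital graded real C$^*$-algebra containing an odd real Hermitian
unitary, or \emph{ORHU}. Matrices over $C$ are graded entry-wise. The homotopy
classes of ORHU of all sizes form an Abelian semigroup under $\oplus$. In its
Grothendieck group, the differences $[x]-[y]$ with $x,y$ of equal size form
the group $DKR(C)$. The definition extends to all graded real C$^*$-algebras.
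See \cite[Section 2.1]{BKR20} for this extension and for the equivalent version
with a base point. We quote the following result.

\begin{theorem}[Van Daele \cite{VD1,VD2}]\label{thm:vd}
The functor $DKR$ is homotopy invariant. Every short exact sequence
$0\to I\to E\to C\to0$ of graded real C$^*$-algebras has a connecting map
$\partial$, natural for morphisms of such sequences, such that
\[
  DKR(E)\to DKR(C)\xrightarrow{\ \partial\ }
  DKR(I\hot\Cl_{1,0})\to DKR(E\hot\Cl_{1,0})
\]
is exact.
\end{theorem}

\subsection{From vacua to bulk classes}

Let $(J;\phi)$ and $(\Jr;\phi)$ be disordered IQPV, the second serving as a
reference. Then $x=(J\otimes j)P$ and $y=(\Jr\otimes j)P$ are ORHU in the
corner $P(\A\otimes\Cl)P$. In \cite[Section 3.3]{AMZ}, the difference $[x]-[y]$
is transferred to $\A\otimes\Cl$ by matrix stabilisation. That is, it is sent to
$[x+f]-[y+f]$, where $f$ is an ORHU in the complementary corner.

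The choice of $f$ does not matter: a rotation acting on the two complementary
corners alone deforms $(x+f)\oplus(y+f')$ into $(x+f')\oplus(y+f)$. We take
$f=(\Jr\otimes j)(1-P)$.

\begin{definition}[Bulk class]
The \emph{bulk class} of $(J;\phi)$ is
\[
  [(J;\phi)]=[x_J]-[x_{\Jr}],\qquad x_J=(J\otimes j)P+(\Jr\otimes j)(1-P).
\]
It lies in $DKR(\A\otimes\Cl)$, which is Van Daele's model of $KR_{s-r+2}(\A)$.
\end{definition}

\section{The boundary and its invariants}\label{sec:bdy}

\subsection{The half-space extension}

Let $q$ be the projection onto $\ell^2(\hat\Lambda)\otimes W$, let $u$ be the
translation by the last basis vector $e_d$, and let $\K$ be the compact
operators on $\ell^2(\N)$. We realise $\A_\partial\otimes\K$ on the half-space
by $b\otimes|l\rangle\langle m|\mapsto u^lbu^{-m}$.

\begin{proposition}\label{prp:ses}
There is a short exact sequence of real C$^*$-algebras
\begin{equation}\label{eq:ses}
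  0\longrightarrow\A_\partial\otimes\K\longrightarrow\hA
  \xrightarrow{\ \varrho\ }\A\longrightarrow0,
\end{equation}
in which $\varrho$ is determined by $\varrho(qaq)=a$ for all $a\in\A$.
\end{proposition}

\begin{proof}
Let $\mathcal A\subseteq\A$ and $\mathcal A_\partial\subseteq\A_\partial$ be the
dense $*$-subalgebras of controlled covariant families, and put
$\mathcal I=\bigcup_NM_N(\mathcal A_\partial)$. Then $\mathcal I$ consists of
the controlled families that are supported in a slab $0\leqslant x_d,y_d<N$ and
satisfy \eqref{eq:cov} for $z\in\Lambda_\partial$. As the ranges are finite,
\[
  (qaq)\mathcal I\subseteq\mathcal I,\qquad
  qaa'q-(qaq)(qa'q)=qa(1-q)a'q\in\mathcal I\qquad(a,a'\in\mathcal A).
\]
Hence $q\mathcal Aq+\mathcal I$ is a $*$-algebra with ideal $\mathcal I$.

We show that its closure is $\hA$. A controlled $\hat\Lambda$-covariant family
$T$ equals $qaq$, where $a\in\mathcal A$ is defined by
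$a_\omega(x,y)=T_{\omega\cdot(-me_d)}(x+me_d,y+me_d)$ for any large $m$. So
$q\mathcal Aq$ generates $\hA$. Given $b\in\mathcal A_\partial$, define
$a\in\mathcal A$ by $a_\omega=\sum_{m\in\Z}u^mb_{\omega\cdot me_d}u^{-m}$. With
$\hat u=quq$, we have
\[
  u^lbu^{-m}=\hat u^l(qaq)(q-\hat u\hat u^*)\hat u^{*m}\qquad(l,m\in\N),
\]
so that $\mathcal I\subseteq\hA$.

Next, let $a\in\mathcal A$ and $k\in\mathcal I$. For finitely supported vectors
$\xi,\eta$ and large $m$, covariance gives
\[
  \langle\xi,a_\omega\eta\rangle
  =\langle u^m\xi,(qaq+k)_{\omega\cdot(-me_d)}\,u^m\eta\rangle .
\]
Thus $\|a\|\leqslant\|qaq+k\|$, and $qaq+k\mapsto a$ extends to a real
$*$-morphism $\varrho:\hA\to\A$ vanishing on $\A_\partial\otimes\K$. By
continuity, $\varrho(qaq)=a$ for all $a\in\A$, and
$T-q\varrho(T)q\in\A_\partial\otimes\K$ for all $T\in\hA$. Exactness follows.
\end{proof}

The map $\varrho$ sends truncated translations and potentials to their bulk
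counterparts, so \eqref{eq:ses} is the sequence of \cite[Section 4.1]{AMZ}.

\subsection{Kasparov's Fredholm picture}

Let $B$ be an ungraded unital real C$^*$-algebra and let $\cH=\ell^2(\N)\otimes B$
be its standard Hilbert module. The adjointable operators on $\cH$ form the
multiplier algebra $M$ of $B\otimes\K$. Let $\pi:M\to Q=M/(B\otimes\K)$ be the
quotient map. Finite and countable sums of copies of $\cH$ are identified with
$\cH$ by real unitaries acting on $\ell^2(\N)$.

\begin{definition}[Fredholm picture \cite{Kas}]
A \emph{cycle} $(F,\phi)$ over $B$ consists of a real $F\in M$ and a system
$\phi=(\Gamma_i)$ of pseudo-symmetries of index $(r,s)$ in $M$, such that
\[
  F+F^*,\quad F^2+1,\quad F\Gamma_i+\Gamma_iF\quad\in B\otimes\K .
\]
It is \emph{degenerate} if these elements vanish. A \emph{homotopy} is a cycle
over $C([0,1],B)$. Modulo homotopy, real unitary equivalence, and the addition
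of degenerate cycles, the cycles form an Abelian group $KR_{r,s+1}(B)$ under
$\oplus$.
\end{definition}

The inverse of $(F,(\Gamma_i))$ is $(-F,(-\Gamma_i))$, as one sees by rotating
$F\oplus-F$ into $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

We now pass from ORHU to cycles. Give $\Cl$ the inner product for which the
monomials are orthonormal, and let $S$ be its even part. The ordered products
$g_\mu=\prod_{i\in\mu}g_i$, for $\mu\subseteq\{1,\dots,n\}$, form a real
orthonormal basis of $S$. The right multiplications
\[
  R_i\xi=\xi g_i^{-1}
\]
form a system $R$ of pseudo-symmetries of index $(r,s)$ in $\End(S)$.

Let $A$ be any ungraded unital real C$^*$-algebra. We embed the even part
$A\otimes S$ of $A\otimes\Cl$ in $A\otimes\End(S)$ by left multiplication. For
odd $x\in A\otimes\Cl$, define $F_x\in A\otimes\End(S)$ by
\[
  F_x\xi=x\,\xi\,j^{-1}\qquad(\xi\in A\otimes S).
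\]
These definitions are natural in $A$, and we apply them entry-wise to matrices.

\begin{lemma}\label{lem:dict}
The commutant of the $R_i$ in $A\otimes\End(S)$ is $A\otimes S$. The map
$x\mapsto F_x$ is a bijection from the ORHU in $A\otimes\Cl$ onto the real
skew-Hermitian unitaries that anti-commute with all $R_i$.
\end{lemma}

\begin{proof}
A linear map on a unital algebra that commutes with all right multiplications
is a left multiplication. This gives the first claim. The operator
$F_{1\otimes j}$ is invertible and anti-commutes with the $R_i$, and
$F_{w(1\otimes j)}=wF_{1\otimes j}$ for $w\in A\otimes S$. Hence $x\mapsto F_x$
is a real linear bijection from the odd elements onto the elements
anti-commuting with all $R_i$. Finally, $F_x^*=-F_{x^*}$ and $F_x^2=-x^2$,
because right multiplication by $j^{-1}$ is a skew-Hermitian unitary on $\Cl$
commuting with left multiplications.
\end{proof}

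For an ORHU $x$ over $Q\otimes\Cl$, let $z(x)$ be the cycle $(F,R)$, where $F$ is
any real lift of $F_x$. Any two lifts are joined by a line segment, and norm
continuous paths lift to norm continuous paths. So the class of $z(x)$ depends
only on the homotopy class of $x$, and we obtain a homomorphism
\[
  \beta:DKR(Q\otimes\Cl)\longrightarrow KR_{r,s+1}(B),\qquad
  [x]-[y]\longmapsto[z(x)]-[z(y)].
\]
Let $\partial_Q$ be the connecting map of $0\to B\otimes\K\to M\to Q\to0$,
tensored with $\Cl$.

\begin{proposition}\label{prp:pictures}
Both $\beta$ and $\partial_Q$ are bijective. Hence
\[
  \theta=\beta\circ\partial_Q^{-1}:
  DKR(B\otimes\K\otimes\Cl_{r+1,s+1})\longrightarrow KR_{r,s+1}(B)
\]
identifies Van Daele's and Kasparov's models of $KR_{s-r+1}(B)$.
\end{proposition}

The proof is given in Subsection \ref{subs:pictures}. In Subsection
\ref{subs:agree}, we check that $\theta$ is the identification used in
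\cite{AMZ}.

\subsection{From vacua to boundary classes}

Take $B=\A_\partial$. By Proposition \ref{prp:ses}, $\hA$ acts on
$B\otimes\K$ by multipliers, and we suppress the resulting unital map $\hA\to M$
from the notation. For a disordered IQPV $(J;\phi)$, put $\hJ=qJq$. This element
is real and skew-Hermitian. It anti-commutes with the $\Gamma_i$, since they
commute with $q$. As $\varrho(\hJ)=J$, the pair $(\hJ,\phi)$ is a cycle.

\begin{definition}[Boundary class]
The \emph{boundary class} of $(J;\phi)$ is
\[
  [(J;\phi)]_\partial=[(\hJ,\phi)]-[(\hJr,\phi)]\in KR_{r,s+1}(\A_\partial).
\]
\end{definition}

\section{Bulk-boundary correspondence}\label{sec:bb}

Let $\partial$ be the connecting map of the sequence \eqref{eq:ses}, tensored
with $\Cl$. The following is the main theorem of \cite{AMZ}, where the
identification $\theta$ is left implicit.

\begin{theorem}[Bulk-boundary correspondence]\label{thm:main}
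Let $(J;\phi)$ and $(\Jr;\phi)$ be disordered IQPV of any real or complex
symmetry index $(r,s)$. Then
\[
  \theta\bigl(\partial[(J;\phi)]\bigr)=[(J;\phi)]_\partial .
\]
\end{theorem}

\subsection{Proof of the main theorem}

For a system $\phi=(\Gamma_i)$ and $\sigma\in\{\pm1\}^n$, write
$\phi^\sigma=(\sigma_i\Gamma_i)$.

\begin{lemma}\label{lem:hadamard}
Let $\phi$ be a system of pseudo-symmetries in $M$. For each $\sigma$, let
$T_\sigma\in M$ anti-commute with all $\Gamma_i$, and put
$x=\sum_\sigma(T_\sigma\otimes j)P_\sigma$. Then there is a real unitary
equivalence
\[
  (F_x,R)\cong\bigoplus_\sigma\,(T_\sigma,\phi^\sigma).
\]
\end{lemma}

\begin{proof}
Form the ordered products $\sigma_\mu$ and $\Gamma_\mu$ in the same way as
$g_\mu$, and define $v_\sigma:\cH\to\cH\otimes S$ by
\[
  v_\sigma\xi=2^{n/2}P_\sigma(\xi\otimes1)
  =2^{-n/2}\sum_\mu\sigma_\mu\Gamma_\mu\xi\otimes g_\mu .
\]
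Together, the $v_\sigma$ define a map $\bigoplus_\sigma\cH\to\cH\otimes S$. Its
matrix is the product of $\operatorname{diag}(\Gamma_\mu)$ and the Hadamard
matrix
\[
  \bigl(2^{-n/2}\sigma_\mu\bigr)_{\mu,\sigma}
  =2^{-n/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes n},
\]
so it is a real unitary. Since $P_\sigma=P_\sigma(\sigma_i\Gamma_i\otimes g_i)$
and $xP_\sigma=P_\sigma(T_\sigma\otimes j)$, we have
\begin{align*}
  R_iv_\sigma\xi&=2^{n/2}P_\sigma(\xi\otimes g_i^{-1})
     =v_\sigma(\sigma_i\Gamma_i\xi),\\
  F_xv_\sigma\xi&=2^{n/2}xP_\sigma(\xi\otimes j^{-1})
     =v_\sigma(T_\sigma\xi).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\hA\to M$ is the identity on $\A_\partial\otimes\K$ and induces a map
$\tau:\A\to Q$. By naturality, $\partial=\partial_Q\tau_*$, and therefore
\[
  \theta\bigl(\partial[(J;\phi)]\bigr)=\beta\tau_*[(J;\phi)]
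  =[z(\tau x_J)]-[z(\tau x_{\Jr})].
\]
The element $(\hJ\otimes j)P+(\hJr\otimes j)(1-P)$ lifts $\tau x_J$. Apply
Lemma \ref{lem:hadamard} to it, with $T_{\mathbf 1}=\hJ$ and $T_\sigma=\hJr$ for
$\sigma\neq\mathbf 1$. This gives
\[
  [z(\tau x_J)]=[(\hJ,\phi)]+\sum_{\sigma\neq\mathbf 1}[(\hJr,\phi^\sigma)].
\]
Subtracting the same equation for $J=\Jr$ leaves $[(\hJ,\phi)]-[(\hJr,\phi)]$.
\end{proof}

\subsection{The two pictures are isomorphic}\label{subs:pictures}

The following proof is patterned on the usual description of Fredholm groups by
the Calkin algebra; see \cite[Section 17.5]{Bla} and \cite{Roe}. Lemma
\ref{lem:hadamard} takes the place of the stabilisation theorem and of Clifford
periodicity.

\begin{proof}[Proof of Proposition \ref{prp:pictures}]
Let $x,y$ be ORHU of equal size over a unital graded algebra, and let $w$ be an
even real unitary matrix, possibly rectangular. Conjugation by
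$\exp t\left(\begin{smallmatrix}0&-w^*\\w&0\end{smallmatrix}\right)$ deforms
$x\oplus wyw^*$ into $y\oplus wxw^*$. Hence
\begin{equation}\label{eq:rot}
  [x]-[y]=[wxw^*]-[wyw^*].
\end{equation}
Fix an ORHU $e=J_0\otimes j\in M\otimes\Cl$, where $J_0$ is a real
skew-Hermitian unitary on $\ell^2(\N)$. The cycle $z_0=(F_e,R)$ is degenerate.

\emph{Step 1: $\partial_Q$ is bijective.}
Let $x,y$ be ORHU of equal size over $M\otimes\Cl$, with infinite repeats
$x^\infty,y^\infty$. One and the same unitary carries $x\oplus x^\infty$ to
$x^\infty$ and $y\oplus y^\infty$ to $y^\infty$, so $[x]=[y]$ by \eqref{eq:rot}.
Thus $DKR(M\otimes\Cl)=0$, and likewise $DKR(M\otimes\Cl_{r+1,s+1})=0$. Now apply
Theorem \ref{thm:vd}.

For an ORHU $x$ over $Q\otimes\Cl$, we may therefore put
$\langle x\rangle=[x]-[\pi f]$, where $f$ is any ORHU of the same size over
$M\otimes\Cl$. These classes are additive in $x$ and generate
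$DKR(Q\otimes\Cl)$. Moreover, $\beta\langle x\rangle=[z(x)]$, because $(F_f,R)$
is degenerate.

\emph{Step 2: for every cycle $z$, there is an ORHU $x\in Q\otimes\Cl$ with
$z\oplus z_0\cong z(x)$.}
Here $\cong$ denotes unitary equivalence, for some choice of the lift in $z(x)$.
Let $\phi$ be the pseudo-symmetries of $z$. By Lemma \ref{lem:hadamard}, the
Clifford module $(\cH,\phi)$ is an orthogonal summand of
$\mathcal G=(\cH\otimes S,R)$. Since $\mathcal G\cong\mathcal G^\infty$, it
follows that $(\cH,\phi)\oplus\mathcal G\cong\mathcal G$. So $z\oplus z_0$ is
equivalent to a cycle $(F,R)$, and Lemma \ref{lem:dict} for $A=Q$ gives
$\pi F=F_x$. If $z$ is degenerate, the same lemma for $A=M$ shows that $x$ lifts
to an ORHU, so that $\langle x\rangle=0$.

\emph{Step 3: if $z(x)\cong z(y)$, then $\langle x\rangle=\langle y\rangle$.}
The equivalence intertwines the $R_i$. By Lemma \ref{lem:dict}, it is an even
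real unitary matrix $w$ over $M\otimes\Cl$, and $y=\pi(w)x\pi(w)^*$. By
\eqref{eq:rot}, $\langle x\rangle=[y]-[\pi(wfw^*)]=\langle y\rangle$.

\emph{Step 4: the inverse of $\beta$.}
Put $\gamma(z)=\langle x\rangle$, with $x$ as in Step 2. By Steps 2 and 3,
$\gamma$ is well defined, invariant under unitary equivalence, additive, and
zero on degenerate cycles. Also,
\[
  \gamma(z(x))=\langle x\oplus\pi e\rangle=\langle x\rangle,\qquad
  \beta\gamma(z)=[z\oplus z_0]=[z].
\]
It remains to prove that $\gamma$ is homotopy invariant. Let $Z=(Z_t)$ be a
cycle over $C([0,1],B)$. Evaluation at $t$ is surjective, so it extends to the
multiplier algebras and their quotients. Applying Step 2 to $Z$ and evaluating
at $t$, we get $\gamma(Z_t)=(\mathrm{ev}_t)_*\gamma(Z)$. By Theorem
\ref{thm:vd},
\[
  \partial_Q\gamma(Z_t)=(\mathrm{ev}_t)_*\partial_Q\gamma(Z),
\]
and the right-hand side is independent of $t$. Since $\partial_Q$ is injective,
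$\gamma(Z_0)=\gamma(Z_1)$.
\end{proof}

\subsection{Agreement with the original identification}\label{subs:agree}

The proofs of Theorem \ref{thm:main} and Proposition \ref{prp:pictures} are now
complete. In \cite{AMZ}, the two pictures are identified by mapping both to
$KKR(\Cl_{s,r},B\otimes\Cl_{0,1})$. We unwind the definitions of these maps to
see that the result is $\theta$. This is the only place where bivariant
notation is needed.

The elements $c_i=j^{-1}g_i$ generate a copy $C$ of $\Cl_{r,s}$, and
$\Cl=\Cl_{0,1}\hot C$. Let $c'_1,\dots,c'_n$ be the generators
$j_1,\dots,j_r,k_1,\dots,k_s$ of $\Cl_{s,r}$. Let $x\in M\otimes\Cl$ be an odd
real Hermitian lift of an ORHU. The three maps used in \cite{AMZ} are given on
cycles by
\begin{align*}
  \kappa(F,\phi)
    &=\bigl(\cH\otimes\Cl_{0,1},\ c_i'\mapsto\Gamma_i\otimes j,\ F\otimes j\bigr),\\
  \mathrm{Roe}(\cH\otimes\Cl,x)
    &=\partial_Q\langle\pi x\rangle,\\
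  \mathrm{Per}(\cH\otimes\Cl,x)
    &=\bigl(\cH\otimes\Cl_{0,1}\hot\Sigma,\ c_i',\ x\bigr).
\end{align*}
The periodicity map $\mathrm{Per}$ tensors with $\Cl_{s,r}$ and then applies the
Morita equivalence given by $C\hot\Cl_{s,r}\cong\Cl_{n,n}=\End(\Sigma)$. Here
$\Sigma$ is the irreducible module, graded by $\prod_ik_ij_i$. We have to show
that $\kappa\circ\theta=\mathrm{Per}\circ\mathrm{Roe}^{-1}$.

The isomorphisms chosen in \cite[Section 5.1]{AMZ} send $c_ac'_a$ to
$k_{s+a}j_{s+a}$ and $c_{r+\alpha}c'_{r+\alpha}$ to
$(-1)^{s+1}k_\alpha j_\alpha$. As $s(s+1)$ is even, the grading operator of
$\Sigma$ is $\prod_ic_ic_i'$. We may thus take $\Sigma=C$, with $c_i$ acting by
left multiplication and
\[
  c'_i\,y=(-1)^{|y|}\,y\,c_i^{-1}.
\]
Indeed, this module has dimension $2^n$, and each $c_ic_i'$ fixes the even vector
$1$. Then $\Cl_{0,1}\hot\Sigma=\Cl$, with $c'_i$ acting by the same formula.

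Multiplication $\xi\otimes w\mapsto\xi w$ is an even real unitary
$S\otimes\Cl_{0,1}\to\Cl$ of Hilbert $\Cl_{0,1}$-modules. The identities
\[
  (x\xi j^{-1})(jw)=x\,\xi w,\qquad
  (\xi g_i^{-1})(jw)=(-1)^{|w|}\,\xi w\,c_i^{-1}
\]
show that it carries $\kappa(F_x,R)$ to $\mathrm{Per}(\cH\otimes\Cl,x)$. Since
$[(F_x,R)]=\theta(\partial_Q\langle\pi x\rangle)$, the claim follows. Applying
$\kappa$ to Theorem \ref{thm:main} therefore gives exactly the equation of
\cite[Section 5.1]{AMZ}, including its sign.

\subsection{A corollary to the main theorem}

We recover the physical conclusion drawn in \cite{AMZ}: a non-zero boundary
class closes the gap for every symmetric boundary condition.

\begin{corollary}
Suppose that $\Jr$ is an on-site potential. Then
$\theta(\partial[(J;\phi)])=[(\hJ,\phi)]$. If this class is non-zero, then no
real skew-Hermitian lift $F\in\hA$ of $J$ that anti-commutes with the $\Gamma_i$
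is invertible.
\end{corollary}

\begin{proof}
As $\Jr$ commutes with $q$, the cycle $(\hJr,\phi)$ is degenerate. If $F$ is
invertible, then $(F|F|^{-1},\phi)$ is degenerate too. Its operator lifts $J$, so
a line segment joins it to $(\hJ,\phi)$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The role of the half-space}

The lattice and the disorder enter only through Proposition \ref{prp:ses}. The
proof of Theorem \ref{thm:main} applies to any unital extension
$0\to B\otimes\K\to\widehat A\to A\to0$ with pseudo-symmetries in $\widehat A$.
In place of $qJq$, take any real skew-Hermitian lift of $J$ and apply
$F\mapsto\frac12(F-\Gamma_iF\Gamma_i^{-1})$ for $i=1,\dots,n$, and do the same
for $\Jr$. Neither separability nor a completely positive splitting is required.

\subsection{The role of the reference phase}

Lemma \ref{lem:hadamard} shows why the reference may be arbitrary. The bulk
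representative has $2^n$ sectors, one for each way of changing the signs of the
pseudo-symmetries. The ground state occupies one sector and the reference fills
the others. These other sectors may well carry boundary states, but they occur
identically in $x_J$ and $x_{\Jr}$ and so they cancel. This happens on the level
of cycles, before any numerical invariant is extracted. The argument therefore
treats strong, weak, and torsion invariants at once.

\end{document}
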